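\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Whitney constants of $\ell_p$ balls via a dimension-free degree reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Whitney constant $w_m(K)$ of a convex body $K$ measures how far a function with small $m$-th differences can lie from the polynomials of degree $m-1$.
Brudnyi and Kalton conjectured that for the unit ball of $\ell_p^n$ it grows like $\log n$ whenever $m\ge3$ and $1\le p<\infty$.
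They proved this for $p=1$, and for $m=3$ with $p\ge2$.
We show that the conjecture fails in every remaining case, where the growth is a power of $n$.
For $2\le p\le\infty$ we find the exponent: $w_m(\ell_p^n)=n^{(m-3)/2+o(1)}$.
For $1<p<2$ we locate it to within $1/3$, uniformly in $m$.

The upper bounds follow from an inequality that lowers the degree at a cost with no explicit dependence on $n$.
It carries the method behind the dimension-free Remez inequality of Klein, Slote, Volberg and Zhang over to functions that are only approximately polynomial.
The lower bounds, built from random incoherent systems, show that this cost is unavoidable.

We also find the rate at which the Kalton--Roberts theorem on nearly additive set functions breaks down in degree three and above.
\end{abstract}

\section{Introduction}

\subsection{Motivation: Whitney's inequality in high dimension}

A continuous function $f$ on a convex body $K\subset\R^n$ is a polynomial of degree less than $m$ exactly when all its differences
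\[
\Delta_h^mf(x)=\sum_{j=0}^m(-1)^{m-j}\binom mj f(x+jh),\qquad x,\ x+mh\in K,
\]
vanish. Whitney's inequality is the stable form of this fact.
Let $\cP_d$ be the space of polynomials of total degree at most $d$, and put
\[
E_d(f)=\min_{P\in\cP_d}\|f-P\|_K,\qquad \omega_m(f)=\sup_{x,\,x+mh\in K}|\Delta_h^mf(x)|,
\]
where $\|\cdot\|_K$ is the supremum norm. The \emph{Whitney constant} of $K$ is
\[
w_m(K)=\sup\{E_{m-1}(f): f\in C(K),\ \omega_m(f)\le1\}.
\]
It is an affine invariant. Since $\omega_m(f)\le2^mE_{m-1}(f)$, it is at least $2^{-m}$.
For a normed space $X$ we write $w_m(X)$ for the constant of the unit ball.

Whitney \cite{Wh} proved that $w_m(K)$ is finite for an interval, and Brudnyi \cite{Br} did so in every dimension.
On an interval the constant is even bounded in $m$.

\begin{theorem}[One-dimensional Whitney inequality \cite{GKS}]\label{thm:1d}
For all $m\ge1$ we have $w_m([0,1])\le3$.
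\end{theorem}

Thus $\omega_m(f)\le1$ says that $f$ is close to a polynomial on each segment, and $w_m(K)$ is the price of replacing all these local polynomials by a single one.
How this price depends on the dimension was studied by Brudnyi and Kalton \cite{BK}.
We will use two of their estimates, in which $T_2(X)$ is the Rademacher type 2 constant.

\begin{theorem}[Affine and quadratic approximation \cite{BK}]\label{thm:BK}
There is an absolute constant $C$ such that every $n$-dimensional normed space $X$ satisfies
\[
w_2(X)\le C\log(n+1)\qquad\text{and}\qquad w_3(X)\le C\,T_2(X)^2\log(n+1).
\]
\end{theorem}

The second bound is surprisingly small. By a result of Tsarkov (see \cite[\S1]{BK}), a \emph{linear} method of quadratic approximation on the Euclidean ball must lose a factor of order $n$.
Brudnyi and Kalton proposed that the logarithmic behavior persists in all degrees and for all $\ell_p$ balls.

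\begin{conjecture}[{\cite[\S1, Conjecture 2]{BK}}]
If $m\ge3$ and $1\le p<\infty$, then $w_m(\ell_p^n)$ has order $\log(n+1)$ as $n\to\infty$.
\end{conjecture}

They proved the logarithmic lower bound throughout this range.
They proved the matching upper bound for $p=1$, and for $m=3$ with $2\le p<\infty$.
For $m\ge4$ and $2\le p<\infty$ they obtained the upper bound $O(n^{(m-3)/2}\log n)$, and they cautioned that the conjecture might be far from the truth for $m\ge 4$.
To our knowledge no lower bound beyond $\log n$ has been proved for any $\ell_p$ ball.
See \cite{KaP} for a more recent account of the subject.

\subsection{From logarithmic to polynomial growth}

We show that the cases proved in \cite{BK} are the only ones in which the conjecture holds.
For $p\ge2$, which includes the Euclidean ball and the cube, we determine the growth up to logarithmic factors.

\begin{theorem}[The range $p\ge2$]\label{thm:large-p}
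There are absolute constants $c,C>0$ such that for all $n\ge2$, $m\ge4$ and $2\le p\le\infty$,
\[
\Big(\frac{c\,n}{m\log n}\Big)^{\frac{m-3}2}\le w_m(\ell_p^n)\le (Cn)^{\frac{m-3}2}\log^2n .
\]
\end{theorem}

For fixed $m$ the exponent in the upper bound is that of \cite{BK}. The lower bound shows that it is sharp.
When $1<p<2$ the conjecture fails already for quadratic approximation.
Here and below $q$ denotes the conjugate exponent, $1/p+1/q=1$.

\begin{theorem}[The range $1<p<2$]\label{thm:small-p}
Let $m\ge3$ and $1<p<2$, and put
\[
\gamma_-=\frac1q\max\Big\{m-3,\ \frac{m-1-p}{p}\Big\},\qquad
\gamma_+=\frac{m-3}{q}+\min\Big\{\frac1q,\ \frac2p-1\Big\}.
\]
There are an absolute constant $C$ and a constant $c=c(m,p)>0$ such that for all $n\ge2$,
\[
\frac{c\,n^{\gamma_-}}{\log^{m-1}n}\le w_m(\ell_p^n)\le C^m n^{\gamma_+}\log n .
\]
\end{theorem}

Note that $\gamma_->0$ and $\gamma_+-\gamma_-\le1/3$.
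So for every $p>1$, each additional degree costs a factor $n^{\min(1/2,\,1/q)}$ in the long run.
Kaire and Prymak \cite{KaP} showed that for $m\ge3$ the constant $w_m(K)$ does not change if $f$ is required to be convex, so our lower bounds hold for convex functions too.

\subsection{Proof ideas: extrapolating from a few samples}\label{sec:ideas}

Interpolating $f$ one coordinate at a time gives constants exponential in $n$.
The same obstacle arises when a polynomial on the polytorus is to be bounded by its values on a grid.
Klein, Slote, Volberg and Zhang \cite{KSVZ} overcome it there in three steps:
\begin{enumerate}
\item They represent the target point by a complex measure of small total variation.
\item They let all coordinates share only $k$ samples of this measure, and observe that the resulting error is a polynomial in $1/k$ of degree less than $d$ with no constant term.
\item They cancel the error by combining $k=1,\dots,d$ with the weights
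\begin{equation}\label{eq:weights}
a_k=(-1)^{d-k}\frac{k^d}{k!\,(d-k)!}.
\end{equation}
\end{enumerate}
The final cost is the $d$-th power of the total variation, times $C^d$.

On a convex body the first step takes the following form.

\begin{definition}
Let $\lambda(K)$ be the infimum of the numbers $L$ for which there are finitely many points $z_i\in K$ and affine functions $c_i$ such that
\[
\sum_ic_i(x)=1,\qquad \sum_ic_i(x)z_i=x,\qquad \sum_i|c_i(x)|\le L\qquad\text{for all }x\in K .
\]
\end{definition}

Write $\mu_x=\sum_ic_i(x)\delta_{z_i}$. The other two steps then carry over to any $P\in\cP_d$.
Let $L_P$ be the symmetric $d$-affine form with $L_P(x,\dots,x)=P(x)$.
The value of $P$ at the mean of $y_1,\dots,y_k$ is the average of $L_P(y_{\pi(1)},\dots,y_{\pi(d)})$ over all maps $\pi:[d]\to[k]$.
After integration against $\mu_x^{\otimes k}$, each term depends only on the partition of $[d]$ induced by $\pi$, and injective maps give $P(x)$.
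A given partition into $s$ classes has probability $k(k-1)\cdots(k-s+1)/k^d$. Hence the error is again a polynomial in $1/k$, and
\begin{equation}\label{eq:exact}
P(x)=\sum_{k=1}^da_k\int P\Big(\frac{y_1+\dots+y_k}{k}\Big)\,d\mu_x^{\otimes k}(y).
\end{equation}

We apply the right side of \eqref{eq:exact} to a function that is only close to a polynomial on each segment.
The cancellation turns out to survive, up to an error $C^d$ per sample.
This lets us integrate out some of the samples and treat the others by a Whitney inequality of lower degree.

\begin{theorem}[Degree reduction]\label{thm:reduction}
There is an absolute constant $C$ such that for every convex body $K$ and all integers $1\le r\le d$,
\[
w_{d+1}(K)\le C^d\,\lambda(K)^{d-r}\big(w_2(K)+w_{r+1}(K)\big).
\]
\end{theorem}

The approach of \cite{BK} to higher degrees is for symmetric bodies and passes through homogeneous functions, with constants whose dependence on the degree is not tracked.
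Theorem \ref{thm:reduction} needs no symmetry, and its only input is Theorem \ref{thm:1d}.

The ball of $\ell_p^n$ has $\lambda\le2n^{\min(1/2,\,1/q)}$.
The conjecture thus amounts to saying that the powers of $\lambda$ in Theorem \ref{thm:reduction} can be removed, and we show by a separate construction that they cannot.
The known logarithmic examples go back to the functions of Ribe \cite{Ri} and of Kalton and Peck \cite{KPe}, which have one nonlinear term for each coordinate.
We use instead about $n^d$ terms, each the $d$-th power of a linear functional, switched off where the functional is small.
If the functionals are incoherent, few terms are active on any one segment, and their sum is nearly a polynomial there.
On the other hand, there are too many terms for one polynomial to match them all.

\subsection{Organization}
Section \ref{sec:reduction} proves Theorem \ref{thm:reduction}.
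Section \ref{sec:balls} derives the upper bounds for $\ell_p$ balls and constructs the examples, which completes Theorems \ref{thm:large-p} and \ref{thm:small-p}.
Section \ref{sec:sets} applies these results to functions on the Boolean cube.
From now on $d=m-1$, and logarithms are natural.

\section{A dimension-free degree reduction}\label{sec:reduction}

Fix a convex body $K\subset\R^n$, an integer $d\ge1$, and $f\in C(K)$ with $\omega_{d+1}(f)\le1$.
The factor $k^d$ in \eqref{eq:weights} suggests passing to the convex cone
\[
\cC=\{t\hat x:t\ge0,\ x\in K\}\subset\R^{n+1},\qquad\text{where }\hat x=(1,x).
\]
For $h=t\hat x\in\cC$ put $|h|=t$ and $\tilde f(h)=t^df(x)$. Note that $|\cdot|$ is additive on $\cC$.
We begin with a single line.

\begin{lemma}\label{lem:line}
Let $u,v\in\cC$ with $|u|+2|v|\le R$.
On $[0,2]$, the function $t\mapsto\tilde f(u+tv)$ is within $3R^d$ of a polynomial of degree at most $d$.
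\end{lemma}

\begin{proof}
Write $u=\alpha\hat y$ and $v=\beta\hat z$.
By Theorem \ref{thm:1d} there is a polynomial $Q(s)=\sum_{j\le d}b_js^j$ with $|f((1-s)y+sz)-Q(s)|\le3$ on $[0,1]$.
Take $s=t\beta/(\alpha+t\beta)$ and multiply by $(\alpha+t\beta)^d$. This gives
\[
\Big|\tilde f(u+tv)-\sum_{j\le d}b_j(t\beta)^j(\alpha+t\beta)^{d-j}\Big|\le3(\alpha+t\beta)^d\le3R^d .
\]
If $\alpha+t\beta=0$, the left side vanishes.
\end{proof}

Now symmetrize the integrand of \eqref{eq:exact} over $d$ sample points. For $y_1,\dots,y_d\in K$ define
\begin{equation}\label{eq:Phi}
\Phi(y_1,\dots,y_d)=\sum_{k=1}^da_k\binom dk^{-1}\sum_{S\subseteq[d],\,|S|=k}f\Big(\frac1k\sum_{j\in S}y_j\Big).
\end{equation}
For a polynomial this is the classical formula for the polar form, or blossom \cite{Ra}.
The next lemma is the main step. It says that $\Phi$ remains almost affine in each sample.

\begin{lemma}\label{lem:polar}
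The function $\Phi$ is continuous and symmetric, and $\Phi(x,\dots,x)=f(x)$.
For all $y_2,\dots,y_d\in K$,
\[
\omega_2\big(\Phi(\,\cdot\,,y_2,\dots,y_d)\big)\le A_d:=24\cdot237^d .
\]
\end{lemma}

\begin{proof}
Continuity and symmetry are clear. The diagonal identity follows from
\[
\sum_{k=1}^da_k=\frac1{d!}\sum_{k=0}^d(-1)^{d-k}\binom dkk^d=1 .
\]
For a finite family $(h_j)_{j\in J}$ in $\cC$, write $h_S=\sum_{j\in S}h_j$ and consider the mixed difference
\[
D\big((h_j)_{j\in J}\big)=\sum_{S\subseteq J}(-1)^{|J|-|S|}\tilde f(h_S).
\]
Since $a_k\binom dk^{-1}=(-1)^{d-k}k^d/d!$, we have $\Phi(y_1,\dots,y_d)=D(\hat y_1,\dots,\hat y_d)/d!$.

We first bound mixed differences of one order higher.
The argument is a variant of Kemperman's identity (see \cite{JS}), with the nodes chosen so that all points stay in $\cC$ and the constant is exponential in $d$.

\begin{claim}\label{cl:mixed}
If $h_0,\dots,h_d\in\cC$ and $|h_j|=1$ for all $j$, then $|D(h_0,\dots,h_d)|\le12\cdot237^d\,d!$.
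\end{claim}

\begin{proof}[Proof of Claim \ref{cl:mixed}]
Let $\theta_j=1+j/d$ for $0\le j\le d$. For $t\in[0,2]$ set
\[
G(t)=\sum_{S\subseteq\{0,\dots,d\}}(-1)^{d+1-|S|}\,\tilde f\Big(h_S+t\sum_{j\notin S}\frac{h_j}{\theta_j}\Big).
\]
Then $G(0)=D(h_0,\dots,h_d)$.
At $t=\theta_i$ the argument of $\tilde f$ does not depend on whether $i\in S$, so the terms cancel in pairs and $G(\theta_i)=0$.

Apply Lemma \ref{lem:line} to each term with $R=2d+2$. It shows that $G$ is within
\[
\delta=3\cdot2^{d+1}(2d+2)^d\le6\,(8e)^d\,d!
\]
of a polynomial $Q$ of degree at most $d$. Here we used $2d+2\le4d$ and $d^d\le e^dd!$.
In particular $|Q(\theta_i)|\le\delta$ for every $i$. Lagrange interpolation now gives
\[
|Q(0)|\le\delta\sum_{i=0}^d\prod_{j\ne i}\frac{\theta_j}{|\theta_j-\theta_i|}
\le\delta\sum_{i=0}^d\frac{(2d)^d}{i!\,(d-i)!}=\delta\,\frac{(4d)^d}{d!}\le\delta\,(4e)^d .
\]
Hence $|G(0)|\le2\delta(4e)^d\le12\,(32e^2)^d\,d!$, and $32e^2<237$.
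\end{proof}

Write $Y$ for the list $\hat y_2,\dots,\hat y_d$. Expanding the definition of $D$ shows that
\[
D(h+h',Y)=D(h,Y)+D(h',Y)+D(h,h',Y).
\]
Let $u,v\in K$ and let $z$ be their midpoint.
Since $\hat u+\hat v=\hat z+\hat z$, two applications of this identity give
\[
D(\hat u,Y)-2D(\hat z,Y)+D(\hat v,Y)=D(\hat z,\hat z,Y)-D(\hat u,\hat v,Y).
\]
Divide by $d!$ and apply Claim \ref{cl:mixed} to both terms on the right.
\end{proof}

It remains to integrate out $d-r$ of the samples.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Take points $z_i$ and affine functions $c_i$ as in the definition of $\lambda(K)$, with bound $L$. Necessarily $L\ge1$.
For a tuple $I=(i_1,\dots,i_{d-r})$ put
\[
c_I(x)=c_{i_1}(x)\cdots c_{i_{d-r}}(x),\qquad g_I(x)=\Phi(z_{i_1},\dots,z_{i_{d-r}},x,\dots,x).
\]
Then $c_I\in\cP_{d-r}$, and $\sum_I|c_I|\le L^{d-r}$ on $K$.

First we compare $f$ with $\sum_Ic_Ig_I$.
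If $g\in C(K)$ has $\omega_2(g)\le A_d$, then subtracting a best affine approximation shows that
\[
\Big|g(x)-\sum_ic_i(x)g(z_i)\Big|\le(1+L)A_d\,w_2(K).
\]
Start from $f(x)=\Phi(x,\dots,x)$ and use this estimate in each of the first $d-r$ arguments in turn, as Lemma \ref{lem:polar} permits. We obtain
\begin{equation}\label{eq:telescope}
\Big|f(x)-\sum_Ic_I(x)g_I(x)\Big|\le\sum_{j=0}^{d-r-1}L^j(1+L)A_d\,w_2(K)\le2d\,L^{d-r}A_d\,w_2(K).
\end{equation}

Next we approximate each $g_I$. Let $u,v\in K$ and $x_t=(1-t)u+tv$ for $t\in[0,1]$.
By Theorem \ref{thm:1d}, any $g$ with $\omega_2(g)\le A_d$ satisfies
\[
|g(x_t)-(1-t)g(u)-tg(v)|\le6A_d .
\]
Use this in each of the last $r$ arguments of $\Phi$.
The coefficients are convex weights, so the errors simply add, and $t\mapsto g_I(x_t)$ is within $6rA_d$ of a polynomial of degree at most $r$.
Therefore $\omega_{r+1}(g_I)\le12r2^rA_d$, and there is $Q_I\in\cP_r$ with
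\[
\|g_I-Q_I\|_K\le12r2^rA_d\,w_{r+1}(K).
\]

The polynomial $P=\sum_Ic_IQ_I$ has degree at most $d$. By \eqref{eq:telescope},
\[
\|f-P\|_K\le L^{d-r}A_d\big(2d\,w_2(K)+12r2^r\,w_{r+1}(K)\big).
\]
Letting $L$ decrease to $\lambda(K)$ finishes the proof.
\end{proof}

\section{Whitney constants of $\ell_p$ balls}\label{sec:balls}

Let $B_p^n$ denote the unit ball of $\ell_p^n$.
Table \ref{tab:summary} compares the results of this section with the lower bounds known before.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|l|}
\hline
Range & Earlier lower bound & Lower bound & Upper bound & Source\\
\hline
$p=1$, $m\ge3$ & $\log n$ & $\log n$ & $\log n$ & \cite{BK}\\
$1<p<2$, $m\ge3$ & $\log n$ & $n^{\gamma_--o(1)}$ & $n^{\gamma_++o(1)}$ & Thm.~\ref{thm:small-p}\\
$2\le p<\infty$, $m=3$ & $\log n$ & $\log n$ & $\log n$ & \cite{BK}\\
$2\le p\le\infty$, $m\ge4$ & $\log n$ & $n^{(m-3)/2-o(1)}$ & $n^{(m-3)/2+o(1)}$ & Thm.~\ref{thm:large-p}, \cite{BK}\\
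\hline
\end{tabular}
\caption{Growth of $w_m(\ell_p^n)$ for fixed $m$ and $p$, up to constant factors.}
\label{tab:summary}
\end{table}

\subsection{Upper bounds}

\begin{lemma}\label{lem:lambda}
We have $\lambda(B_p^n)\le2n^{1/q}$ for $1<p\le2$, and $\lambda(B_p^n)\le2\sqrt n$ for $2\le p\le\infty$.
\end{lemma}

\begin{proof}
For $p\le2$ use the measure
\[
\mu_x=\delta_0+\sum_{i=1}^n\frac{x_i}2(\delta_{e_i}-\delta_{-e_i}).
\]
Its total variation is $1+\|x\|_1\le1+n^{1/q}$. For $p\ge2$ use
\[
\mu_x=2^{-n}\sum_{\xi\in\{-1,1\}^n}\big(1+n^{1/p}\langle x,\xi\rangle\big)\,\delta_{n^{-1/p}\xi}.
\]
By Cauchy--Schwarz its total variation is at most $1+n^{1/p}\|x\|_2\le1+\sqrt n$.
Both measures are supported in $B_p^n$, depend affinely on $x$, and have mass $1$ and barycenter $x$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:large-p} and \ref{thm:small-p}]
We use the standard estimates $T_2(\ell_p^n)\le C\sqrt{\log(n+1)}$ for $2\le p\le\infty$ and $T_2(\ell_p^n)\le n^{1/p-1/2}$ for $p\le2$.

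For $p\ge2$, Theorem \ref{thm:reduction} with $r=2$, Theorem \ref{thm:BK} and Lemma \ref{lem:lambda} give
\[
w_{d+1}(\ell_p^n)\le C^dn^{(d-2)/2}\log^2n .
\]
Since $d\le3(d-2)$ for $d\ge3$, this has the form stated in Theorem \ref{thm:large-p}.

For $1<p<2$, the choices $r=1$ and $r=2$ give, respectively,
\[
w_{d+1}(\ell_p^n)\le C^dn^{(d-1)/q}\log n\qquad\text{and}\qquad w_{d+1}(\ell_p^n)\le C^dn^{(d-2)/q+2/p-1}\log n .
\]
The smaller of the two exponents is $\gamma_+$.
\end{proof}

\subsection{Lower bounds from incoherent systems}

For the rest of the paper let $d\ge2$ and put
\[
N=\binom{n+d}d+1=\dim\cP_d+1,\qquad \Lambda=5d\log(n+1).
\]
Since $N\le2(n+1)^d$, we have $\Lambda\ge\log(8N)$. We also have $\Lambda\ge2+\log n$.

\begin{definition}
A \emph{$(\tau,M)$-system} for a convex body $K\subset\R^n$ consists of points $x_1,\dots,x_N\in K$ and linear functionals $\psi_1,\dots,\psi_N$ such that
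\begin{enumerate}
\item[(i)] $\psi_g(x_g)=1$ for all $g$, and $|\psi_g(x_h)|\le\tau$ whenever $g\ne h$;
\item[(ii)] for each $x\in K$, at most $M$ indices $g$ satisfy $|\psi_g(x)|>\tau$.
\end{enumerate}
We call the indices in (ii) \emph{active} at $x$.
\end{definition}

Condition (ii) is a weak form of the restricted isometry property of compressed sensing \cite{CT}.
The random constructions below are of the kind used in that subject; see \cite{AGR} for norms other than the Euclidean one.

\begin{lemma}\label{lem:system}
If $K$ has a $(\tau,M)$-system with $0<\tau\le1/2$, then
\[
w_{d+1}(K)\ge\frac1{2^{d+3}M\tau^d}.
\]
\end{lemma}

\begin{proof}
Let $\sigma(s)$ be the point of $[-\tau,\tau]$ nearest to $s$, and put $\chi(s)=s^d-\sigma(s)^d$.
The function $\chi$ is continuous and vanishes on $[-\tau,\tau]$. Moreover $|\chi(s)-s^d|\le\tau^d$ for all $s$.

Because $N>\dim\cP_d$, there is a nonzero $b\in\R^N$ with $\sum_gb_gP(x_g)=0$ for all $P\in\cP_d$.
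Choose signs $\eps_g\in\{-1,1\}$ with $\eps_gb_g=|b_g|$, and define
\begin{equation}\label{eq:example}
f(x)=\sum_{g=1}^N\eps_g\,\chi\big(\psi_g(x)\big).
\end{equation}
By (i), $f(x_g)=(1-\tau^d)\eps_g$. So for every $P\in\cP_d$ we have $\sum_gb_g(f-P)(x_g)=(1-\tau^d)\|b\|_1$, and hence
\begin{equation}\label{eq:far}
\max_g|f(x_g)-P(x_g)|\ge1-\tau^d\ge\tfrac12 .
\end{equation}

Now fix a segment in $K$, and let $J$ be the set of indices active at one of its endpoints. By (ii), $|J|\le2M$.
If $g\notin J$, then $|\psi_g|\le\tau$ on the whole segment, so the $g$-th term of \eqref{eq:example} vanishes there.
Consequently, on this segment,
\[
\Big|f-\sum_{g\in J}\eps_g\psi_g^d\Big|\le2M\tau^d .
\]
The sum is a polynomial of degree at most $d$. Therefore $\omega_{d+1}(f)\le2^{d+2}M\tau^d$, while $E_d(f)\ge1/2$ by \eqref{eq:far}.
\end{proof}

\subsection{Random signs}

Our first systems have $M$ of order $\tau^{-2}$, so Lemma \ref{lem:system} gives a bound of order $\tau^{2-d}$.
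We need the concentration inequality for convex functions \cite[Theorem 6.10]{BLM}.
If $F$ is convex and $L$-Lipschitz for the Euclidean norm, and $\xi$ is a vector of independent uniform signs, then
\begin{equation}\label{eq:conc}
\Pr[F(\xi)>\E F(\xi)+t]\le\exp\big(-t^2/(8L^2)\big)\qquad(t>0).
\end{equation}

\begin{proposition}\label{prop:dense}
Let $1<p\le2$ and $\tau=\sqrt{32\Lambda}\,n^{-1/q}$.
Then $B_p^n$ has a $(\tau,4q\tau^{-2})$-system whose points all lie in $n^{-1/p}\{-1,1\}^n$.
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ be independent and uniform in $\{-1,1\}^n$. Set
\[
x_g=n^{-1/p}\xi_g,\qquad \psi_g(x)=n^{-1/q}\langle x,\xi_g\rangle .
\]
Then $\psi_g(x_h)=\langle\xi_g,\xi_h\rangle/n$, which equals $1$ for $g=h$.
Since $q\ge2$, we have $n\tau^2\ge32\Lambda$.
By Hoeffding's inequality, (i) fails with probability at most $2N^2e^{-16\Lambda}\le1/4$.

For (ii), put $M=\lceil4q\tau^{-2}\rceil$. It suffices to rule out $M$ indices active at one point, and we may assume $M\le N$.
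Fix $J\subseteq[N]$ with $|J|=M$ and signs $(\eta_g)_{g\in J}$, and let
\[
F=\Big\|\sum_{g\in J}\eta_g\xi_g\Big\|_q .
\]
Khintchine's inequality gives $\E F\le\sqrt{qM}\,n^{1/q}$.
As $\|\cdot\|_q\le\|\cdot\|_2$, the function $F$ is convex and $\sqrt M$-Lipschitz in the $Mn$ signs.
By \eqref{eq:conc}, the bound
\[
F\le\sqrt{qM}\,n^{1/q}+M\sqrt{8\Lambda}
\]
fails with probability at most $e^{-M\Lambda}\le(8N)^{-M}$.
There are at most $(2N)^M$ pairs $(J,\eta)$, so with probability at least $3/4$ the bound holds for all of them.

In that event H\"older's inequality gives, for every $x\in B_p^n$ and every $J$ of size $M$,
\[
\sum_{g\in J}|\psi_g(x)|\le\sqrt{qM}+M\sqrt{8\Lambda}\,n^{-1/q}=\sqrt{qM}+\frac{M\tau}2\le M\tau .
\]
The last step uses $M\ge4q\tau^{-2}$. So the indices in $J$ cannot all be active at $x$.
Thus (i) and (ii) hold together with probability at least $1/2$.
\end{proof}

The same system works for every convex body $K$ with $n^{-1/p}\{-1,1\}^n\subseteq K\subseteq B_p^n$.
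If $\tau\le1/2$, Lemma \ref{lem:system} gives $w_{d+1}(K)\ge(2\tau)^{2-d}/(128q)$.
If $\tau>1/2$, the trivial bound gives $w_{d+1}(K)\ge2^{-d-1}\ge(4\tau)^{2-d}/8$.
In both cases
\begin{equation}\label{eq:dense}
w_{d+1}(K)\ge\frac{(4\tau)^{2-d}}{128q}=\frac1{128q}\Big(\frac{n^{2/q}}{2560\,d\log(n+1)}\Big)^{\frac{d-2}2}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:large-p}]
For $2\le p\le\infty$, the body $K=n^{1/p-1/2}B_p^n$ satisfies
\[
n^{-1/2}\{-1,1\}^n\subseteq K\subseteq B_2^n .
\]
Apply \eqref{eq:dense} with both exponents equal to $2$, and use affine invariance.
Since $(d-2)/2\ge1/2$, the factor $1/256$ can be absorbed into $c$.
\end{proof}

\subsection{Random sparse sets}

The bound \eqref{eq:dense} is of no use when $d=2$.
For $p<2$ we can do better by taking functionals with almost disjoint supports.
A sum of $M$ of them has $\ell_q$ norm about $M^{1/q}$ in place of $\sqrt M$, which brings the number of active indices down to about $\tau^{-p}$.

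\begin{proposition}\label{prop:sparse}
Let $1<p<2$ and $\tau=8\Lambda\,n^{-1/(pq)}$.
If $n$ is large enough in terms of $d$ and $p$, then $B_p^n$ has a $(\tau,n^{1/q})$-system.
\end{proposition}

\begin{proof}
Put $k=n^{1/p}$, $\rho=k/n=n^{-1/q}$ and $M=\lfloor n^{1/q}\rfloor$. Thus $\tau=8\Lambda k^{-1/q}$.
Choose independent random sets $S_1,\dots,S_N\subseteq[n]$, each containing each element independently with probability $\rho$.
We will use that a binomial variable $Y$ satisfies $\E e^Y\le e^{2\E Y}$.

\begin{claim}\label{cl:sets}
For large $n$, the following hold simultaneously with positive probability.
\begin{enumerate}
\item[(a)] $|S_g|\ge k/2$ for all $g$.
\item[(b)] $|S_g\cap S_h|\le4\Lambda k^{1/p}$ for all $g\ne h$.
\item[(c)] $\big\|\sum_{g\in J}\one_{S_g}\big\|_q\le3M\Lambda$ for all $J\subseteq[N]$ with $|J|=M$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sets}]
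By Chernoff's bound, (a) fails with probability at most $Ne^{-k/8}$. This is below $1/8$ for large $n$.

The variable $|S_g\cap S_h|$ is binomial with mean $n^{2/p-1}\le n^{1/p^2}=k^{1/p}$.
It therefore exceeds $2k^{1/p}+2\Lambda$ with probability at most $e^{-2\Lambda}\le(8N)^{-2}$.
So (b) fails with probability at most $1/64$.

For (c), fix $J$ and let $v=\sum_{g\in J}\one_{S_g}$.
The coordinates $v_i$ are independent binomial variables with mean $M\rho\le1$. Hence
\[
\E\,e^{(v_i-\Lambda)_+}\le1+e^{2-\Lambda}\le1+\frac1n,
\qquad\text{so}\qquad
\Pr\Big[\sum_i(v_i-\Lambda)_+>M\Lambda\Big]\le e\,(8N)^{-M}.
\]
There are at most $N^M$ sets $J$. So outside an event of probability at most $e/8$, every $J$ satisfies
\[
\|v\|_q\le\Lambda n^{1/q}+\sum_i(v_i-\Lambda)_+\le3M\Lambda .
\]
Finally, $1/8+1/64+e/8<1$.
\end{proof}

Fix sets as in Claim \ref{cl:sets}, and define
\[
x_g=|S_g|^{-1/p}\one_{S_g},\qquad \psi_g(x)=|S_g|^{-1/q}\sum_{i\in S_g}x(i).
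\]
Then $x_g\in B_p^n$ and $\psi_g(x_g)=1$. For $g\ne h$, (a) and (b) give
\[
0\le\psi_g(x_h)\le\frac2k\,|S_g\cap S_h|\le8\Lambda k^{-1/q}=\tau .
\]
For $x\in B_p^n$ and $|J|=M$, we combine (a), (c) and H\"older's inequality to get
\[
\sum_{g\in J}|\psi_g(x)|\le\Big(\frac2k\Big)^{1/q}\Big\|\sum_{g\in J}\one_{S_g}\Big\|_q\le6M\Lambda k^{-1/q}<M\tau .
\]
So fewer than $M$ indices are active at $x$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:small-p}]
For large $n$, the parameter $\tau$ of Proposition \ref{prop:sparse} is at most $1/2$. Lemma \ref{lem:system} then gives
\[
w_{d+1}(\ell_p^n)\ge\frac{n^{(d-p)/(pq)}}{2^{d+3}(8\Lambda)^d}.
\]
Inequality \eqref{eq:dense} supplies the other exponent, $(d-2)/q$.
The finitely many remaining values of $n$ are covered by the bound $w_m\ge2^{-m}$, after decreasing $c$.
\end{proof}

\section{Applications to set functions}\label{sec:sets}

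Whitney's problem has a discrete version, in which segments are replaced by subcubes whose directions are blocks of coordinates.
For $\xi\in\{-1,1\}^n$ and $I\subseteq[n]$, let $\xi^I$ be $\xi$ with the signs in $I$ reversed.
For $f:\{-1,1\}^n\to\R$ put
\[
\omega_m^\square(f)=\max\Big|\sum_{S\subseteq[m]}(-1)^{|S|}f\big(\xi^{I_S}\big)\Big|,\qquad I_S=\bigcup_{j\in S}I_j .
\]
The maximum is over all $\xi$ and all disjoint, possibly empty, sets $I_1,\dots,I_m\subseteq[n]$.
This quantity vanishes on $\cP_{m-1}$.
Let $\kappa_m(n)$ be the least constant such that every $f$ is uniformly within $\kappa_m(n)\,\omega_m^\square(f)$ of a polynomial in $\cP_{m-1}$.

The theorem of Kalton and Roberts \cite{KR} on nearly additive set functions implies $\kappa_2(n)\le45$ for all $n$.
There is no such dimension-free statement in degree three or higher.

\begin{theorem}\label{thm:sets}
For each $m\ge4$ there are $c,C>0$ such that for all large $n$,
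\[
c\Big(\frac n{\log n}\Big)^{\frac{m-3}2}\le\kappa_m(n)\le C\,n^{\frac{m-3}2}\log^2n .
\]
\end{theorem}

\begin{proof}
For the upper bound we show that $\kappa_m(n)\le w_m(\ell_\infty^n)$ and apply Theorem \ref{thm:large-p}.
Let $F$ be the multilinear extension of $f$ to $[-1,1]^n$. It suffices to prove $\omega_m(F)\le\omega_m^\square(f)$.

Suppose $x$ and $x+mh$ lie in $[-1,1]^n$, and let $U_1,\dots,U_n$ be independent and uniform in $[-1,1]$.
For $0\le j\le m$ define $Z^{(j)}\in\{-1,1\}^n$ by setting $Z^{(j)}_i=1$ if and only if $U_i\le x_i+jh_i$.
Then $\E f(Z^{(j)})=F(x+jh)$.

Let $I_j$ be the set of coordinates on which $Z^{(j)}$ and $Z^{(j-1)}$ differ. Each coordinate changes at most once, so these sets are disjoint.
Coordinate $i$ belongs to $I_j$ with probability $|h_i|/2$ for each $j\in[m]$, and in that case its initial value is $-\operatorname{sign}h_i$.
Hence the joint law of $(Z^{(0)},I_1,\dots,I_m)$ is invariant under permutations of the sets $I_j$.
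It follows that $(Z^{(0)})^{I_S}$ has the same law as $Z^{(|S|)}$, and so
\[
\Delta_h^mF(x)=\E\sum_{S\subseteq[m]}(-1)^{m-|S|}f\big((Z^{(0)})^{I_S}\big).
\]
The right side is at most $\omega_m^\square(f)$ in absolute value.

For the lower bound take the system of Proposition \ref{prop:dense} with $p=2$. It has $M=8\tau^{-2}$, and $\tau\le1/2$ for large $n$.
Restrict the function \eqref{eq:example} to $n^{-1/2}\{-1,1\}^n$ and view it as a function $f$ on the Boolean cube.
All the points $x_g$ are vertices, so by \eqref{eq:far} the distance from $f$ to $\cP_d$ is at least $1/2$.

Each alternating sum in $\omega_m^\square(f)$ involves at most $2^m$ vertices, and at most $2^mM$ indices are active at one of them.
On these vertices $f$ is therefore within $2^mM\tau^d$ of a polynomial of degree at most $d$.
Hence $\omega_m^\square(f)\le4^mM\tau^d$, and $\kappa_m(n)\ge4^{-m-2}\tau^{2-d}$.
Since $\tau^2=160\,d\log(n+1)/n$, this is the claimed bound.
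\end{proof}

\section{Conclusions}

The second conjecture of Brudnyi and Kalton holds for $p=1$, and for $m=3$ with $p\ge2$, and fails in all other cases.
For $p\ge2$, the cost of the extrapolation scheme of Section \ref{sec:ideas}, one factor $\sqrt n$ for each degree above two, is the true order of growth up to logarithms.

Two gaps remain.
For $1<p<2$ we have not found the exact exponent. Already for quadratic approximation we only place it between $(2/p-1)/q$ and $\min\{1/q,\,2/p-1\}$.
For $p\ge2$ the correct power of $\log n$ is open, even for cubic approximation on the Euclidean ball.

\end{document}
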